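# Orbits of the $\mathbb B^+_{\mathrm{dR}}$-loop group on the affine Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe proved that $G(\mathbb B^+_{\mathrm{dR}})$ acts étale transitively on Schubert cells when $G$ is a connected linear algebraic group over a $p$-adic field. We show that the analytic topology suffices, and we compute the orbits without any localization. This holds in every characteristic and for groups defined only over $\mathbb B^+_{\mathrm{dR}}(R)$. We also prove étale transitivity on the orbit of every point defined over a perfectoid field. Finally, in characteristic zero, we determine exactly which families of orbits are étale homogeneous. This answers both parts of a question of Howe.

## 1. Introduction

Let $L$ be a $p$-adic field and $G/L$ a connected linear algebraic group. The $\mathbb B^+_{\mathrm{dR}}$-affine Grassmannian $\mathrm{Gr}_G$ is the étale quotient $G(\mathbb B_{\mathrm{dR}})/G(\mathbb B^+_{\mathrm{dR}})$ on affinoid perfectoid spaces. From now on we write $\mathbb B^+$ and $\mathbb B$ for the period sheaves, $\xi$ for a generator of the kernel of $\theta:\mathbb B^+(R)\to R$, and a bar for reduction modulo $\xi$. A cocharacter $\mu$ gives a point $\ast_\mu=\xi^\mu\cdot\ast$ of $\mathrm{Gr}_G$, where $\ast$ is the base point.

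The Schubert cell $\mathrm{Gr}_{[\mu]}$ consists of the sections that lie in the $G(\mathbb B^+)$-orbit of $\ast_\mu$ at each geometric point. Since this is only a pointwise condition, it does not make the cell a homogeneous space by definition. Fargues and Scholze proved transitivity in the $v$-topology for reductive $G$ [FS, Proposition VI.2.4]. Howe proved it in the étale topology for all $G$ [Ho, Theorem 1.0.2]. We strengthen this as follows.

**Theorem 1.0.1.** *Let $[\mu]$ be a geometric conjugacy class of cocharacters of $G$, and let $S=\mathrm{Spa}(R,R^+)$ be affinoid perfectoid over its reflex field.*

1. *Any two elements of $\mathrm{Gr}_{[\mu]}(S)$ lie in the same $G(\mathbb B^+)$-orbit locally in the analytic topology of $S$.*
2. *Every element of $\mathrm{Gr}_{[\mu]}(S)$ equals $\ast_\nu$ for a cocharacter $\nu$ of $G_{\mathbb B^+(R)}$. The rule $\ast_\nu\mapsto\bar\nu$ induces a bijection*
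$$G(\mathbb B^+(R))\backslash \mathrm{Gr}_{[\mu]}(S)\ \xrightarrow{\sim}\ G(R)\backslash\{\text{cocharacters of }G_R\text{ lying in }[\mu]\text{ at every geometric point}\}.$$

The right side need not be a point (Example 4.0.1), so some localization is necessary in (1). Part (2) also shows that Schubert cells lie in the presheaf quotient $G(\mathbb B)/G(\mathbb B^+)$. Česnavičius and Youcis ask about the corresponding statement for the whole Grassmannian [ČY, §1]; we do not settle that question.

Our proof works in greater generality. Fix a non-archimedean local field $E$ of residue characteristic $p$, and let $S=\mathrm{Spa}(R,R^+)$ be any affinoid perfectoid space over $\mathcal O_E$. We use the period rings of §2.1, which include the Witt vector and equal characteristic variants suggested in [Ho, Remark 1.0.4]. A *linear algebraic group* over $\mathbb B^+(R)$ is a smooth closed subgroup scheme of some $\mathrm{GL}_n$. It is *connected* if its geometric fibers are. **From now on $G$ is such a group**, not necessarily connected, and $\mathrm{Gr}_G$ is a sheaf on affinoid perfectoids $T\to S$.

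Two elements of $\mathrm{Gr}_G(T)$ are *conjugate* if they lie in the same $G(\mathbb B^+(T))$-orbit. They are *pointwise conjugate* if they become conjugate at every geometric point of $T$.

**Theorem 1.0.2.** *Let $s\in \mathrm{Gr}_G(S)$.*

1. *If $s$ is pointwise conjugate to $\ast_\mu$ for a cocharacter $\mu$ of $G$, then it is étale locally conjugate to $\ast_\mu$. If $G$ is connected, this holds locally in the analytic topology.*
2. *If the hypothesis of (1) holds on an étale cover $S'\to S$, with $\mu$ defined over $\mathbb B^+(S')$, then $s=\ast_\nu$ for a cocharacter $\nu$ defined over $\mathbb B^+(R)$.*
3. *For cocharacters $\mu,\nu$ of $G$, the points $\ast_\mu$ and $\ast_\nu$ are conjugate if and only if $\bar\mu$ and $\bar\nu$ are $G(R)$-conjugate.*

For non-reductive groups there are in general many orbits that are not Schubert cells. Call $s\in\mathrm{Gr}_G(S)$ *homogeneous* if, for every $T\to S$, every $s'\in \mathrm{Gr}_G(T)$ that is pointwise conjugate to $s$ is étale locally conjugate to $s$. In other words, the conclusion of Howe's theorem holds for the pointwise orbit of $s$.

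**Theorem 1.0.3.** *If $R$ is a perfectoid field, every $s\in\mathrm{Gr}_G(S)$ is homogeneous. For general $S$, every $s\in\mathrm{Gr}_G(S)$ is homogeneous over a dense open subset of $S$.*

Over a field this applies to every smooth affine group scheme, for example a parahoric one, because such groups are linear over a discrete valuation ring.

It remains to say what happens outside the dense open subset. For $s,s'\in\mathrm{Gr}_G(T)$, let $\mathrm{Tr}(s,s')\to T$ be the $v$-sheaf of elements $g\in G(\mathbb B^+)$ with $gs=s'$.

**Theorem 1.0.4.** *Suppose $R$ is a $\mathbb Q_p$-algebra, and let $s\in\mathrm{Gr}_G(S)$. The following are equivalent.*

1. *$s$ is homogeneous.*
2. *For every $T\to S$ and every $s'\in\mathrm{Gr}_G(T)$ pointwise conjugate to $s$, the map $\mathrm{Tr}(s,s')\to T$ is formally smooth in the sense of Fargues–Scholze (see §3.4).*
3. *For all such $T$ and $s'$, the map $|\mathrm{Tr}(s,s')|\to|T|$ is open.*

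Thus the action on a pointwise orbit is étale transitive exactly when the orbit map is universally open. The equivalence fails in characteristic $p$ (Example 4.0.4).

**Remark 1.0.5.** Several ingredients have antecedents. The case of $\mathrm{GL}_n$ is essentially [SW, Proposition 19.4.2] and [FS, Proposition VI.2.4]. A weight decomposition of unipotent elements is used in [Ho], following [HK, Lemma 3.4.3]. Unlike [Ho], we use no Levi decomposition and do not treat reductive groups first. The global splitting of a filtration in §3.2 is analogous to results of Ziegler [Zi] and Wedhorn [We]. For Cartan decompositions beyond reductive groups over a discrete valuation ring, see [BCS, §6.2]. The proof of Theorem 1.0.3 is modeled on Néron smoothening. Theorem 1.0.4 is in the spirit of Effros's theorem on open orbit maps [Ef], and its proof shares with [He] the use of the exponential to treat small torsors.

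### 1.1. An application

The first part of [Ho, Question 1.1.2] concerns a connected linear algebraic group $H/L$, a cocharacter $\mu$ of $H$, and a finite locally free $\mathbb B^+(R)$-algebra $B$. It asks whether membership in the $H(\mathbb B^+\otimes_{\mathbb B^+(R)}B)$-orbit of $\ast_\mu$ can be tested at geometric points.

*The answer is yes, even in the analytic topology.* The group $G=\mathrm{Res}_{B/\mathbb B^+(R)}H_B$ is smooth, and it is closed in $\mathrm{GL}(B^m)$ if $H\subseteq\mathrm{GL}_m$. Its geometric fibers are iterated extensions of products of copies of $H$ by vector groups, so they are connected. Theorem 1.0.2(1) therefore applies to the cocharacter induced by $\mu$.

The second part asks whether arbitrary pointwise conjugate sections are étale or $v$-locally conjugate, and if not, what conditions are needed. *The answer is no, already for $\mathrm{GL}_2$* (Example 4.0.2). Constant orbit dimension does not suffice, and the étale and $v$-topologies give different answers (Example 4.0.3). Theorem 1.0.4 gives the exact condition for étale transitivity, and Lemma 3.4.1 gives the exact condition for $v$-local conjugacy.

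### 1.2. Outline

Section 2 collects facts on period sheaves and cocharacters. Section 3 proves the four theorems. Section 4 contains the counterexamples.

## 2. Preliminaries

### 2.1. Perfectoids and period sheaves

For $S=\mathrm{Spa}(R,R^+)$, the ring $\mathbb B^+(S)=\mathbb B^+(R)$ is the completion of $W_{\mathcal O_E}(R^{\flat+})[1/[\varpi^\flat]]$ along the kernel $(\xi)$ of $\theta$, where $\varpi^\flat$ is a pseudo-uniformizer. It is $\xi$-torsion free, and $\mathbb B=\mathbb B^+[1/\xi]$. Both are $v$-sheaves. If $R$ is a field, $\mathbb B^+(R)$ is a complete discrete valuation ring. See [FS, §VI.1] or [ČY, §1].

We use the following standard facts; general references are [Sch] and [SW].

- The ring $R$ injects into the product of the fields $C$ over all geometric points $\mathrm{Spa}(C,C^+)\to S$. Every maximal ideal of $R$ is the support of a point. The local rings $\mathcal O_{S,x}$ are henselian.
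- Vector bundles on $S_{\text{ét}}$ come from finite projective $R$-modules and have no higher cohomology [SW, Theorem 17.1.3 and Lemma 17.1.8].
- A Zariski closed subset $Z\subseteq S$ is an affinoid perfectoid $\mathrm{Spa}(R_0,R_0^+)$, with $R\to R_0$ surjective and $R^+\to R_0^+$ almost surjective [BS2, Theorem 7.4 and Remark 7.5].

The last fact allows gluing along $Z$. Let $(R_1,R_1^+)\to(R_0,R_0^+)$ be another map, all pairs being perfectoid over a common perfectoid base. Put $D=R\times_{R_0}R_1$ and $D^+=R^+\times_{R_0^+}R_1^+$. The sequence $0\to D^+\to R^+\times R_1^+\to R_0^+\to0$ is almost exact. Hence Frobenius $D^+/\varpi\to D^+/\varpi^p$ is an almost isomorphism for a pseudo-uniformizer with $\varpi^p\mid p$, and $D$ is perfectoid. Comparing graded pieces gives
$$\mathbb B^+(D)=\mathbb B^+(R)\times_{\mathbb B^+(R_0)}\mathbb B^+(R_1). \tag{1}$$

**Lemma 2.1.1.** *Let $a\in\mathbb B(R)$ and $j\in\mathbb Z$.*

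1. *Suppose $a\in\xi^j\mathbb B^+(C_i)$ for a family of geometric points with $R\to\prod C_i$ injective. Then $a\in\xi^j\mathbb B^+(R)$.*
2. *The set of points of $S$ at which $a\in \xi^j\mathbb B^+$ is closed.*
3. *If a map of finite projective $R$-modules has the same rank at all geometric points, its kernel and image are direct summands.*

*Proof.* Write $a=\xi^kb$ with $b\in\mathbb B^+(R)$, and suppose $k<j$. In (1) we have $\theta(b)=0$, so we can increase $k$. In (2) we restrict to the Zariski closed subspace $\theta(b)=0$ and then increase $k$. In (3), if the rank is $r$, the minors of size $r+1$ vanish and those of size $r$ generate the unit ideal. ∎

**Lemma 2.1.2.**

1. *Let $X$ be a smooth $R$-scheme with nonempty fiber at $x\in S$. Then $X$ has a section over an étale neighborhood of $x$. If $X$ is open in a smooth affine group scheme with connected fibers, it has a section over a rational neighborhood.*
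2. *Let $H$ be a smooth affine $\mathbb B^+(R)$-scheme. Then $H(\mathbb B^+(R))\to H(\mathbb B^+(R)/\xi^j)$ is surjective for $j\geq1$.*
3. *In (2), let $Z\subseteq S$ be Zariski closed and $h_0\in H(\mathbb B^+(Z))$. There are an affinoid étale $S'\to S$ with image containing $Z$, and $h\in H(\mathbb B^+(S'))$ agreeing with $h_0$ on $Z'=S'\times_SZ$.*

*Proof.* Smooth schemes have sections étale locally, and étale $R$-schemes pull back to étale spaces over $S$ (compare the proof of [ČY, Proposition 2.1]). This gives the first claim of (1).

For the second claim, the residue field $\kappa$ of $\mathcal O_{S,x}$ is infinite. It is perfect, because Frobenius is surjective modulo $p$ on perfectoid rings. A connected linear algebraic group over such a field has a dense set of rational points [Bo, Corollary 18.3]. So $X$ has a $\kappa$-point. This point lifts to the henselian ring $\mathcal O_{S,x}$ and spreads out.

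Part (2) is infinitesimal lifting. For (3), first extend $\theta(h_0)$ to an étale neighborhood using [St, Tag 07M7]. Then lift successively along the square-zero surjections
$$\mathbb B^+(S')/\xi^{j+1}\to \mathbb B^+(S')/\xi^j\times_{\mathbb B^+(Z')/\xi^j}\mathbb B^+(Z')/\xi^{j+1}.\qquad ∎$$

### 2.2. The affine Grassmannian

Fix $G\subseteq\mathrm{GL}(V)$ with $V=\mathbb B^+(R)^n$. The sheaf $\mathrm{Gr}_{\mathrm{GL}(V)}$ parametrizes *lattices*, that is, finite projective $\mathbb B^+$-submodules $\Lambda\subseteq V[1/\xi]$ with $\Lambda[1/\xi]=V[1/\xi]$ [ČY, Proposition 2.1]. Since $G(\mathbb B)\cap \mathrm{GL}_n(\mathbb B^+)=G(\mathbb B^+)$, the map $\mathrm{Gr}_G\to\mathrm{Gr}_{\mathrm{GL}(V)}$ is injective. We therefore identify sections of $\mathrm{Gr}_G$ with their lattices. Lattices are free locally in the analytic topology. By Lemma 2.1.1(1), inclusions between lattices can be checked at geometric points.

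### 2.3. Cocharacters and filtrations

For the moment let $G\subseteq \mathrm{GL}(V)$ be a smooth closed subgroup over any ring, and let $\mu$ be a cocharacter of $G$. Write
$$V=\bigoplus V_k,\qquad \mathrm{End}(V)=\bigoplus\mathfrak e_i,\qquad \mathfrak g=\mathrm{Lie}\,G=\bigoplus\mathfrak g_i$$
for the weight decompositions. Each $\mathfrak g_i$ is a direct summand of $\mathfrak e_i$. Let $F^\mu$ be the filtration $F^\mu_k=V_{\le k}$, and let $P'$ be its stabilizer in $\mathrm{GL}(V)$. For $i\geq1$ put $U_i'=1+\mathfrak e_{\ge i}$. The weight $i$ component is a homomorphism $\lambda_i:U'_i\to\mathfrak e_i$ with kernel $U'_{i+1}$. Set
$$U'=U_1',\qquad U_i=G\cap U'_i,\qquad U=U_1,\qquad P=G\cap P'.$$

By [CGP, Proposition 2.1.8], $U$ and $P$ are smooth, $U$ has connected fibers and Lie algebra $\mathfrak g_{>0}$, and multiplication $U\times P\to G$ is an open immersion. The map $u\mapsto uF^\mu$ identifies $U'$ with an open subscheme $\Omega$ of the flag scheme $\mathrm{GL}(V)/P'$. The unipotent radical $\mathcal N=1+\mathfrak e_{<0}$ of $P'$ acts simply transitively on the cocharacters $\nu$ of $\mathrm{GL}(V)$ with $F^\nu=F^\mu$.

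**Lemma 2.3.1.** *There is a $\mathbb G_m$-equivariant isomorphism of schemes $\epsilon:\mathfrak g_{>0}\to U$ that carries $\mathfrak g_{\ge i}$ onto $U_i$ and satisfies $\lambda_i(\epsilon(X))=X_i$ for $X\in \mathfrak g_{\ge i}$. In particular, $\lambda_i(U_i)=\mathfrak g_i$.*

*Proof.* Let $I$ be the augmentation ideal of $\mathcal O(U)$. Its weights are nonzero and of one sign. A graded section of $I\to I/I^2$ gives a map $\mathrm{Sym}(I/I^2)\to\mathcal O(U)$. By smoothness this is an isomorphism on $I$-adic graded pieces. The filtrations are finite in each weight, so the map is an isomorphism, and it defines $\epsilon$.

By equivariance, the weight $j$ component of $\epsilon(X)-1$ is $X_j$ plus a polynomial without constant term in $X_1,\dots,X_{j-1}$. The remaining claims follow. ∎

**Lemma 2.3.2.** *Suppose the base is an algebraically closed field.*

1. *If $g\in G$ and $gF^\mu\in\Omega$, then $g\in UP$.*
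2. *If $\nu$ is a cocharacter of $G$ with $F^\nu=F^\mu$, then $\nu$ is conjugate to $\mu$ by an element of $G\cap\mathcal N$.*

*Proof.* (1) The orbit $Y=GF^\mu$ is locally closed, and $UF^\mu$ is a $\mu$-stable open neighborhood of $F^\mu$ in $Y$. Since $gF^\mu\in\Omega$, the map $t\mapsto\mu(t)gF^\mu$ extends to $\mathbb A^1$ with value $F^\mu$ at $0$. The extension takes values in $Y$, so it meets $UF^\mu$ at some $t\neq0$. Hence $gF^\mu\in UF^\mu$.

(2) The group $G\cap\mathcal N$ is the group $U$ attached to $\mu^{-1}$, so it is smooth, connected and unipotent. The map $t\mapsto(\nu(t)\mu(t)^{-1},t)$ is a homomorphic section of $(G\cap \mathcal N)\rtimes_\mu\mathbb G_m\to\mathbb G_m$. Now use the conjugacy of maximal tori in this semidirect product. ∎

We return to the base $\mathbb B^+(R)$.

**Lemma 2.3.3.** *Every cocharacter of $G_R$ lifts to $G$, and any two lifts are $G(\mathbb B^+(R))$-conjugate.*

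*Proof.* By [SGA3, IX, Théorème 3.6], a cocharacter of a smooth group lifts along a nilpotent thickening of affine schemes, uniquely up to conjugation by an element reducing to $1$. Compatible lifts modulo all $\xi^j$ give a grading of $V$. The resulting cocharacter of $\mathrm{GL}(V)$ factors through $G$, since $\mathbb B^+(R)[t^{\pm1}]$ is $\xi$-adically separated. Given two lifts, the successive conjugating elements converge $\xi$-adically. ∎

## 3. Proofs of the main results

We recall the case of $\mathrm{GL}(V)$ in §3.1. In §3.2 we treat Schubert cells by working in the big cell. In §3.3 and §3.4 we prove Theorems 1.0.3 and 1.0.4.

### 3.1. The case of $\mathrm{GL}(V)$

**Lemma 3.1.1.** *Let $V$ be finite projective over $\mathbb B^+(R)$, and let $\Lambda$ be a lattice whose elementary divisors relative to $V$ are locally constant on $S$. Then $\Lambda=\xi^\nu V$ for a cocharacter $\nu$ of $\mathrm{GL}(V)$.*

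*Proof.* Decompose $S$ into open and closed pieces and rescale $\Lambda$, so that the exponents of the elementary divisors are constant with minimum $0$. Then $\Lambda\subseteq V$, and $\bar\Lambda\to\bar V$ has constant positive rank. By Lemma 2.1.1(3) its kernel has a complement, which we lift to a summand $V_0$ of $\Lambda$.

The map $V_0\to V$ is split injective modulo $\xi$, hence split injective. Write $V=V_0\oplus V'$. Then $\Lambda=V_0\oplus(\Lambda\cap V')$, and we conclude by induction on the rank. ∎

In this situation $\Lambda=\sum_k\xi^kF^\nu_k$, and $F_k^{\bar\nu}$ is the image of $V\cap\xi^{-k}\Lambda$ in $\bar V$. So $F(\Lambda):=F^{\bar\nu}$ depends only on $\Lambda$. Its formation is equivariant and commutes with base change.

### 3.2. The case of Schubert cells

**Proposition 3.2.1.** *Suppose $s\in\mathrm{Gr}_G(S)$ is pointwise conjugate to $\ast_\mu$ and $F(s)\in\Omega(R)$. Then $s=u\ast_\mu$ for some $u\in U(\mathbb B^+(R))$.*

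*Proof.* Write $s=\xi^\nu V$ as in Lemma 3.1.1. Since $\Omega$ is open and $\xi$ lies in the Jacobson radical, $F^\nu=u'F^\mu$ for some $u'\in U'(\mathbb B^+(R))$. Hence $s=u'\ast_\mu$. The stabilizer of $\ast_\mu$ in $U'(\mathbb B^+)$ is
$$\Gamma=\xi^\mu U'(\mathbb B^+)\xi^{-\mu}=1+\bigoplus_{j\ge1}\xi^j\mathfrak e_j.$$

At a geometric point $x$, write $s=g\ast_\mu$ with $g\in G(\mathbb B^+(C))$. By Lemma 2.3.2(1), $\bar g$ lies in the open subscheme $UP$, and therefore so does $g$. Since $P(\mathbb B^+)$ fixes $\ast_\mu$, we obtain
$$u'=u_x\gamma_x,\qquad u_x\in U(\mathbb B^+(C)),\quad\gamma_x\in\Gamma(C).\tag{2}$$

We show that any $u'\in U'_i(\mathbb B^+(R))$ satisfying (2) at every $x$ lies in $U(\mathbb B^+(R))\Gamma(R)$. We use descending induction on $i$, the case of large $i$ being trivial.

First we arrange that $u_x\in U_i$. Suppose $u_x\in U_j$ with $j<i$. Then $\gamma_x\in U'_j$, and $\lambda_j(\gamma_x)=\xi^jY$ with $\lambda_j(u_x)+\xi^jY=0$. Since $\mathfrak g_j$ is a direct summand, $Y\in\mathfrak g_j$. The element $v=\epsilon(\xi^jY)=\xi^\mu\epsilon(Y)\xi^{-\mu}$ lies in both $U_j$ and $\Gamma$. Replacing $(u_x,\gamma_x)$ by $(u_xv,v^{-1}\gamma_x)$ moves $u_x$ into $U_{j+1}$.

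It follows that $\lambda_i(u')\in\mathfrak g_i+\xi^i\mathfrak e_i$ at every geometric point. Applying Lemma 2.1.1(1) in the projective module $\mathfrak e_i/\mathfrak g_i$, we can write $\lambda_i(u')=X+\xi^iY$ over $\mathbb B^+(R)$, with $X\in\mathfrak g_i$ and $Y\in\mathfrak e_i$. Then $\epsilon(X)^{-1}u'(1+\xi^iY)^{-1}$ lies in $U'_{i+1}$ and still satisfies (2). The induction hypothesis finishes the proof. ∎

*Proof of Theorem 1.0.2.* (1) The condition $g^{-1}F(s)\in\Omega$ defines an open subscheme of $G_R$ with nonempty fiber at every point of $S$. By Lemma 2.1.2(1) it has sections étale locally, and analytic locally if $G$ is connected. Lift such a section to $g\in G(\mathbb B^+)$, and apply Proposition 3.2.1 to $g^{-1}s$.

(3) We have $g\ast_\mu=\ast_{g\mu g^{-1}}$ for $g\in G(\mathbb B^+(R))$, so Lemma 2.3.3 gives the "if" direction. For the converse we may assume $\ast_\mu=\ast_\nu$. Then $F^{\bar\mu}=F^{\bar\nu}$, and a unique $u\in\mathcal N(R)$ conjugates $\bar\mu$ to $\bar\nu$. By Lemma 2.3.2(2), $u$ lies in $G$ at every geometric point. Hence $u\in G(R)$.

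(2) The elementary divisors of $s$ are locally constant, so $F=F(s)$ is defined over $R$. Let $\Sigma$ be the sheaf on $S_{\text{ét}}$ of cocharacters of $G_{\mathcal O}$ whose filtration is $F$. By (1), $s$ is étale locally of the form $\ast_\mu$, so $\Sigma$ has local sections.

Let $\mathcal N_i$ be the group of automorphisms $u$ of $\bar V$ with $(u-1)F_k\subseteq F_{k-i}$ for all $k$. The argument for (3) shows that $\Sigma$ is a torsor under $G\cap\mathcal N_1$. By Lemma 2.3.1, applied to the inverse of a local section of $\Sigma$, the sheaf $(G\cap \mathcal N_i)/(G\cap \mathcal N_{i+1})$ is étale locally a subbundle of the vector bundle $\mathcal N_i/\mathcal N_{i+1}$. It is therefore a vector bundle, and its $H^1$ vanishes. So $\Sigma$ has a global section $\bar\nu$. Lift it to a cocharacter $\nu$ of $G$.

At a geometric point, $s=\ast_\mu$ for some $\mu$ with $F^{\bar\mu}=F^{\bar\nu}$. By Lemma 2.3.2(2) and part (3), $s$ is pointwise conjugate to $\ast_\nu$. Since $F(s)=F^{\bar\nu}$, Proposition 3.2.1 applies to $\nu$ over all of $S$. It gives $s=u\ast_\nu=\ast_{u\nu u^{-1}}$. ∎

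*Proof of Theorem 1.0.1.* The class $[\mu]$ has a representative over a finite extension of its reflex field, hence over a finite étale cover of $S$. By Theorem 1.0.2(2), each element of $\mathrm{Gr}_{[\mu]}(S)$ is some $\ast_\nu$. Any other element is pointwise conjugate to this one, so Theorem 1.0.2(1) proves part (1).

Theorem 1.0.2(3), applied at geometric points, shows that $\ast_\nu\in\mathrm{Gr}_{[\mu]}(S)$ if and only if $\bar\nu$ lies in $[\mu]$ at every geometric point. The bijection now follows from Theorem 1.0.2(3) and Lemma 2.3.3. ∎

### 3.3. The case of a generic orbit

In this subsection, *shrinking* $S$ means passing, finitely many times, to a nonempty rational open on which a given nonzero function is invertible. No shrinking is needed if $R$ is a field.

**Lemma 3.3.1.** *Let a smooth affine $R$-group $H$ act on a finitely presented projective $R$-scheme $X$, and let $F\in X(R)$. After shrinking $S$, the following hold.*

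1. *There is a smooth closed subgroup $J\subseteq H$ that fixes $F$ and has the same geometric points as the stabilizer of $F$.*
2. *For every $T=\mathrm{Spa}(R',R'^+)\to S$, any $F'\in X(R')$ lying in the orbit of $F$ at every geometric point lies in that orbit étale locally on $T$.*

*Proof.* We may assume that $p$ is invertible or zero in $R$. The data descend to a finitely generated subalgebra $R_0$ over the prime field. It is reduced, so after shrinking we may assume it is a domain. Let $k$ be the perfect closure of its fraction field.

Over $k$, let $J$ be the reduced stabilizer, which is smooth. The orbit map factors as
$$H\to Y'\to Y\hookrightarrow X,$$
where $Y'=H/J$ and $Y$ is the orbit. The first map is a smooth surjection and the last is an immersion. The middle map is a finite universal homeomorphism, and an isomorphism in characteristic zero.

This factorization, these properties, and (1) spread out over $R_0[1/f]$ for some $f\neq0$, or over some $R_0[1/f]^{1/p^e}$ in characteristic $p$. In the latter case $R$ is perfect. So in both cases they are defined over $R$ after shrinking.

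For (2), write $Y$ as a closed subscheme of an open $X'\subseteq X$. The map $F'$ sends every maximal ideal of $R'$ into $X'$, so it factors through $X'$. The pullback of the ideal of $Y$ vanishes at every geometric point, so $F'\in Y(R')$. In characteristic $p$ the ring $R'$ is perfect, and universal homeomorphisms induce isomorphisms on perfections [BS1, Lemma 3.8]. Thus $F'$ lifts to $Y'(R')$ in every characteristic. By Lemma 2.1.2(1), it lifts to $H$ étale locally. ∎

*Proof of Theorem 1.0.3.* We prove the following by induction on $N$.

> Let a smooth affine $\mathbb B^+(R)$-group $G$ act linearly, not necessarily faithfully, on a finite projective module $V$. Let $\Lambda$ be a lattice with $\xi^NV\subseteq\Lambda\subseteq V$. After shrinking $S$, every lattice $\Lambda'$ over any $T\to S$ that is pointwise conjugate to $\Lambda$ is étale locally conjugate to it.

This suffices. We can rescale the lattice of $s$, we can start from any nonempty rational open of $S$, and homogeneity is local on $S$.

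If $N=0$, then $\Lambda'=V$ by Lemma 2.1.1(1). Suppose $N\geq1$. Inverting a nonzero minor of maximal size, we may assume that $\bar\Lambda\to\bar V$ has constant rank. Its image $F$ is then a point of a Grassmannian of $\bar V$. Shrink so that Lemma 3.3.1 holds for $G_R$ and $F$, with subgroup $J$.

Let $G_1\to G$ be the Néron blowup of $G$ in $J$. By [MRR, Theorem 3.2] it is a smooth affine group scheme. For every $\xi$-torsion free $\mathbb B^+(R)$-algebra $B$ we have
$$G_1(B)=\{g\in G(B):\bar g\in J(B/\xi)\}.$$
The preimage $V_1=\Lambda+\xi V$ of $F$ is a lattice. Taking $B=\mathcal O(G_1)$ shows that $G_1$ acts on $V_1$. Moreover $\xi^{N-1}V_1\subseteq\Lambda\subseteq V_1$. Shrink $S$ so that the assertion holds for $(G_1,V_1,\Lambda)$.

Now let $\Lambda'$ be pointwise $G$-conjugate to $\Lambda$. By Lemma 2.1.1, $\Lambda'\subseteq V$ and its image $F'$ in $\bar V$ is a direct summand. It lies pointwise in the orbit of $F$. By Lemmas 3.3.1(2) and 2.1.2(2), after an étale cover and a translation by $G(\mathbb B^+)$ we may assume $F'=F$.

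At a geometric point, any $g$ with $g\Lambda=\Lambda'$ now satisfies $\bar gF=F$, so $g\in G_1(\mathbb B^+(C))$. Thus $\Lambda'$ is pointwise $G_1$-conjugate to $\Lambda$, and the induction hypothesis applies. ∎

### 3.4. The general case

A map of small $v$-sheaves $Y\to T$ is *formally smooth* [FS, Definition IV.3.1] if it has the following property. Let $T_1\to T$ be affinoid perfectoid, let $Z\subseteq T_1$ be Zariski closed, and let a section of $Y$ over $Z$ be given. Then there are an étale map $T'\to T_1$ with image containing $Z$, and a section over $T'$ agreeing with the given one on $T'\times_{T_1}Z$.

Formally smooth maps are universally open [FS, Proposition IV.3.2]. This gives (2)⇒(3) in Theorem 1.0.4.

*Proof of (1)⇒(2) in Theorem 1.0.4.* Let $s'\in\mathrm{Gr}_G(T)$ be pointwise conjugate to $s$, let $Z\subseteq T$ be Zariski closed, and let $g_0\in\mathrm{Tr}(s,s')(Z)$. We must extend $g_0$, and we may replace $T$ by an étale space whose image contains $Z$.

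By Lemma 2.1.2(3), we may extend $g_0$ to an element of $G(\mathbb B^+(T))$. Translating $s'$ by its inverse, we reduce to $g_0=1$. We may also write $s=\gamma\ast$ and $s'=\gamma'\ast$ with $\gamma,\gamma'\in G(\mathbb B(T))$. Then $\gamma^{-1}\gamma'|_Z\in G(\mathbb B^+(Z))$. Extending this element too and modifying $\gamma'$, we arrange that $\gamma|_Z=\gamma'|_Z$.

Glue two copies of $T$ along $Z$ as in §2.1, and view the result $T_D$ as a space over $T$ by folding. By equation (1), the pair $(\gamma,\gamma')$ defines a section $s''\in\mathrm{Gr}_G(T_D)$. Every geometric point of $T_D$ factors through one of the two copies, so $s''$ is pointwise conjugate to $s$. By homogeneity, $ks=s''$ for some $k$ on an étale cover of $T_D$.

Restricting to the two copies gives étale covers $T_1,T_2\to T$ with the same restriction $\widetilde Z$ to $Z$. It also gives elements $k_1,k_2$ that agree on $\widetilde Z$ and satisfy $k_1s=s$ and $k_2s=s'$. Let $T'$ be obtained from $T_1\times_TT_2$ by removing the closed subset $(\widetilde Z\times_Z\widetilde Z)\smallsetminus\Delta$. Then $T'\times_TZ=\widetilde Z$, and $k_2k_1^{-1}\in\mathrm{Tr}(s,s')(T')$ restricts to $1$ there. ∎

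For the rest of this subsection $R$ is a $\mathbb Q_p$-algebra. Then $\mathbb B^+$ does not depend on $E$, and we take $E=\mathbb Q_p$. Choose $\xi$ generating the kernel of $W(R^{\flat+})\to R^+$, and put $\mathbb A_N(S)=W(R^{\flat+})/\xi^N$. This ring is $p$-torsion free and $p$-complete, and $\mathbb A_N[1/p]=\mathbb B^+/\xi^N$.

Call $g\in G(\mathbb B^+)$ *$(N,r)$-bounded* if the entries of $p^rg$ and $p^rg^{-1}$ modulo $\xi^N$ lie in $\mathbb A_N$. This is an open condition, by induction on $N$. Indeed, given $a\in\mathbb B^+/\xi^N$, on the rational open $|\theta(a)|\le1$ we can write $a=a_0+\xi a_1$ with $a_0\in\mathbb A_N$. There $a\in\mathbb A_N$ if and only if $a_1\in\mathbb A_{N-1}$.

**Lemma 3.4.1.** *Let $s,s'\in\mathrm{Gr}_G(S)$ have lattices $\Lambda,\Lambda'$. Choose $N\ge1$ such that $\xi^{N-1}\mathrm{End}(V)$ maps each of these lattices into the other. Then $s$ and $s'$ are $v$-locally conjugate if and only if there is an $r$ with the following property: above every $y\in S$ there is a geometric point $\mathrm{Spa}(C_y,C_y^+)$ carrying an $(N,r)$-bounded element $g_y$ of $\mathrm{Tr}(s,s')$.*

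*More precisely, given such $g_y$, put $D^+=\prod_yC_y^+$ and $D=D^+[1/p]$. Over the $v$-cover $\mathrm{Spa}(D,D^+)\to S$ there is $g\in\mathrm{Tr}(s,s')$ with $g\equiv g_y \bmod \xi^N$ at each $C_y$.*

*Proof.* Necessity holds because an element over an affinoid cover is $(N,r)$-bounded for some $r$.

For sufficiency, note that $\mathbb A_N(D)=\prod_y\mathbb A_N(C_y)$. So the $g_y$ define an element of $\mathrm{GL}_n(\mathbb B^+(D)/\xi^N)$. Since $D\to\prod C_y$ is injective, Lemma 2.1.1(1) shows that this element lies in $G$. Lift it to $g\in G(\mathbb B^+(D))$. By the choice of $N$, the inclusions $g\Lambda\subseteq\Lambda'$ and $g^{-1}\Lambda'\subseteq\Lambda$ hold at each $C_y$. By Lemma 2.1.1(1) again, they hold over $D$. ∎

*Proof of (3)⇒(1) in Theorem 1.0.4.* Condition (3) is stable under base change. So we may assume that $s'\in\mathrm{Gr}_G(S)$ is pointwise conjugate to $s$, and work étale locally near a point $x\in S$. We may assume that $\Lambda$, $\Lambda'$ and $\mathfrak g$ are free, and we fix bases. Let $d$ be the rank of $\mathfrak g$. Define sheaves
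$$H=\mathrm{Tr}(s,s),\qquad \mathfrak h=\{X\in\mathfrak g:X\Lambda\subseteq\Lambda\},\qquad M=\mathrm{End}(V)\times\mathrm{End}(\Lambda).$$
Embed $H$ and $\mathfrak h$ diagonally in $M$. For a section $X$ of $M$, let $\|X\|$ be the infimum of the numbers $p^{-k}$, $k\in\mathbb Z$, such that $\theta(X)$ has entries in $p^k\mathcal O^+$. This is a complete submultiplicative norm on $M/\xi M$.

*Step 1: for $\delta\le p^{-2}$, the maps $\exp$ and $\log$ identify $\{X\in\mathfrak h:\|X\|\le\delta\}$ with $\{h\in H:\|h-1\|\le\delta\}$.*

Suppose $\|X\|\le p^{-2}$. Modulo $\xi^j$ we can write $X=X_0+\xi X_1$, with $X_0$ having entries in $p^2\mathbb A_j$. Then $X^k$ has entries in $p^{2k-c_j}\mathbb A_j$, with $c_j$ independent of $k$. So both series converge modulo every $\xi^j$ and give inverse bijections of the corresponding balls in $M$. They preserve the closed subalgebra of pairs that agree on $V[1/\xi]$.

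Let $f$ be a polynomial in the matrix entries that vanishes on $G$. If $X\in\mathfrak g$, all Taylor coefficients of $f(\exp tX)$ vanish, so $\exp X\in G$. If $h\in G$, then $f(\exp(t\log h))$ vanishes for $t\in\mathbb Z$. Its derivative at $0$ therefore vanishes, and $\log h\in\mathfrak g$.

*Step 2: near $x$, the sheaf $\mathfrak h$ is given by a direct summand of $M$, compatibly with base change.*

Let $\ell(y)$ be the length of $\mathfrak g/\mathfrak h$ at a geometric point above $y$; this is the dimension of the orbit. The sheaf $\mathfrak h$ is the kernel of
$$\phi:\mathfrak g\oplus\mathrm{End}(\Lambda)\to\mathrm{End}(\Lambda)[1/\xi],\qquad (X,Y)\mapsto X-Y.$$
At $y$, the maximal minors of $\phi$ generate $\xi^{-\ell(y)}\mathbb B^+$. So each set $\{\ell\le m\}$ is closed, by Lemma 2.1.1(2).

Consider the open subsheaf of $H^d$ where $\|h_i-1\|\le p^{-2}$ for all $i$ and where, at every geometric point,
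$$\log h_1\wedge\dots\wedge\log h_d\notin\xi^{m+1}\textstyle\bigwedge^d\mathfrak g.$$
At $y$ we have $\bigwedge^d\mathfrak h=\xi^{\ell(y)}\bigwedge^d\mathfrak g$, and a basis of $\mathfrak h$ can be made small by multiplying by a power of $p$. By Step 1, the image of this subsheaf in $S$ is exactly $\{\ell\le m\}$. By (3), $H\to S$ is universally open, so $H^d\to S$ is open. Hence $\{\ell\le m\}$ is also open, and $\ell$ is locally constant.

Shrink $S$ so that $\ell$ is constant. By Lemma 2.1.1(1), all maximal minors of $\phi$ lie in $\xi^{-\ell}\mathbb B^+(R)$. After shrinking around $x$, one of them generates this module. By Cramer's rule, the corresponding columns form a basis of the image of $\phi$, also after any base change $T\to S$. So $\ker\phi$ is a direct summand of $\mathfrak g\oplus\mathrm{End}(\Lambda)$, and hence of $M$, compatibly with base change.

Choose a $\mathbb B^+(R)$-linear projection $\pi:M\to\mathfrak h$. Choose an integer $c\geq0$ such that $p^c\theta(\pi)$ has entries in $R^+$. Put $\delta=p^{-c-3}$.

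*Step 3: normalized conjugating elements.*

Take a geometric point above $x$ whose field $C$ is a completed algebraic closure of the residue field. Choose $g_x\in\mathrm{Tr}(s,s')(C)$. Functions on étale neighborhoods of this point are dense in $C$. So, after replacing $S$ by such a neighborhood, we can approximate $g_x$ modulo $\xi$ by isomorphisms $\alpha:V\to V$ and $\beta:\Lambda\to\Lambda'$. We do this closely enough that
$$e(g):=(\alpha^{-1}g,\ \beta^{-1}g)\in M^\times\qquad(g\in\mathrm{Tr}(s,s'))$$
satisfies $\|e(g_x)-1\|\le p^{-c}\delta$. Note that $e(gh)=e(g)h$ for $h\in H$. Call $g$ *normalized* if
$$\|e(g)-1\|\le\delta\quad\text{and}\quad\pi(e(g)-1)=0.$$

We claim that over any affinoid perfectoid $T\to S$ there is at most one normalized element, and that one exists if some $g$ satisfies $\|e(g)-1\|\le p^{-c}\delta$.

Let $e=e(g)$ with $\|e-1\|\le\delta$. On the ball $\|X\|\le\delta$ in $\mathfrak h/\xi\mathfrak h$, define
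$$\Phi(X)=X-\pi(e\exp X-1)=-\pi\big((e-1)\exp X+(\exp X-1-X)\big).$$
Since $v_p(k!)\le k-1$, we have
$$\|\Phi(X)-\Phi(Y)\|\le p^{c+1}\delta\|X-Y\|=p^{-2}\|X-Y\|.$$
The linear map $\Psi(Y)=\pi(eY)$ is an automorphism of $\mathfrak h/\xi\mathfrak h$, because $\|\Psi(Y)-Y\|\le p^{-3}\|Y\|$. For $j\geq1$ and $Y\in\mathfrak h$,
$$\pi(e\exp(\xi^jY)-1)\equiv\pi(e-1)+\xi^j\Psi(Y)\pmod{\xi^{j+1}}.\tag{3}$$

For existence, suppose $\|e-1\|\le p^{-c}\delta$. Then $\|\Phi(0)\|\le\delta$, so $\Phi$ preserves the ball and has a fixed point. Lift it to $X\in\mathfrak h$ and replace $g$ by $g\exp X$. Now $\pi(e(g)-1)\equiv0\pmod\xi$. By congruence (3), successive corrections by elements $\exp(\xi^jY)$ converge $\xi$-adically to a normalized element.

For uniqueness, let $g$ and $g'$ be normalized. By Step 1, $g'=g\exp X$ with $X\in\mathfrak h$ and $\|X\|\le\delta$. Both $0$ and $\bar X$ are fixed by $\Phi$, so $X\in\xi\mathfrak h$. Congruence (3) then gives $X\in\xi^j\mathfrak h$ for all $j$. Thus $X=0$, and the claim is proved.

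*Step 4: descent.*

Take $N$ as in Lemma 3.4.1, and take $r$ such that $g_x$ is $(N,r)$-bounded. The $(N,r)$-bounded elements with $\|e(g)-1\|\le p^{-c}\delta$ form an open subsheaf of $\mathrm{Tr}(s,s')$ containing $g_x$. By the openness hypothesis, its image is a neighborhood of $x$. Shrink $S$ so that this image is all of $S$.

Lemma 3.4.1 now gives an affinoid $v$-cover $S'\to S$ and $g\in\mathrm{Tr}(s,s')(S')$. By the choice of $N$, the elements $e(g)$ and $e(g_y)$ agree modulo $\xi$ at each $C_y$. Hence $\|e(g)-1\|\le p^{-c}\delta$.

By Step 3 there is a normalized element over $S'$. Its two pullbacks to $S'\times_SS'$ are normalized, so they agree. It therefore descends to an element of $\mathrm{Tr}(s,s')(S)$. ∎

## 4. Examples

Let $C$ be an algebraically closed perfectoid field, of characteristic zero except in Example 4.0.4. Let $R=C\langle t^{1/p^\infty}\rangle$, so that $S$ is the perfectoid unit disc.

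**Example 4.0.1** (localization is necessary). Glue the points $0$ and $1$ of $S$, where $1$ denotes the point with all $t^{1/p^k}=1$. This gives the perfectoid ring $D=\{f\in R:f(0)=f(1)\}$. The $D$-module $\mathcal L=\{f\in R:f(1)=pf(0)\}$ is invertible, by Milnor patching. It is not free, since units of $R$ have constant absolute value.

Write $D^n=\mathcal L\oplus\mathcal L'$, and let $\nu$ act with weights $1$ and $0$ on the two summands. Then $\ast_\nu$ lies in the Schubert cell of $\mu=(1,0,\dots,0)$ for $\mathrm{GL}_n$. By Theorem 1.0.1(2), it is not conjugate to $\ast_\mu$ over $D$.

**Example 4.0.2** (pointwise conjugate but not $v$-locally conjugate). Let $\tilde t\in\mathbb B^+(R)$ lift $t$. For $G=\mathrm{GL}_2$ and $j=1,2$, put
$$s_j=\gamma_j\ast,\qquad\gamma_j=\begin{pmatrix}1&\tilde t^{\,j}/\xi\\0&1\end{pmatrix}.$$
Both sections have type $(1,-1)$ where $t\neq0$ and type $(0,0)$ where $t=0$. So they are pointwise conjugate.

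The ideal generated by the entries of $\theta(\xi\gamma_j)$ is $(t^j)$, and it depends only on the double coset of $\gamma_j$. Conjugacy over an affinoid $v$-cover would therefore give $t=at^2$ there. This is impossible, since $a$ is bounded and $|t|$ takes arbitrarily small nonzero values.

**Example 4.0.3.** Let $\mathsf W$ be a representation of a group $G_0$, and put $G=\mathsf W\rtimes G_0$. For $w\in \mathsf W\otimes R$, let $s_w=(\tilde w/\xi)\ast$, where $\tilde w$ is any lift. The map $w\mapsto s_w$ is injective, and $(v,g)s_w=s_{\bar gw}$ for $(v,g)\in G(\mathbb B^+)$. So conjugacy of the sections $s_w$ is the same as $G_0$-conjugacy of the vectors $w$.

(a) *The étale topology is needed in Theorem 1.0.3.* Let $\mathbb G_m$ act on a line with weight $2$, over a perfectoid field containing a nonsquare $a$. Then $s_1$ and $s_a$ become conjugate only after a field extension.

(b) *Constant orbit dimension does not suffice.* Let $\mathbb G_a$ act by translation on polynomials in $u$ of degree at most $3$. Over the disc, put
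$$w=u(1-tu)(1-2tu),\qquad w'=u(1+tu)(1+2tu).$$
The stabilizers in $\mathbb G_a$ are trivial at every point. We have $w'=w$ at $t=0$, and $w'(u)=w(u+1/t)$ where $t\neq0$. The unique conjugating element is unbounded, so $s_w$ and $s_{w'}$ are not $v$-locally conjugate. This is a variant of the known non-proper free actions of $\mathbb G_a$; compare [Wi].

(c) *$v$-local conjugacy does not imply étale local conjugacy.* Let $\mathbb G_m$ act with weights $(1,2)$, over two copies of $S$ glued at the origin. Put $w=(t,1)$ on both copies. Put $w'=(t,1)$ on the first copy and $w'=(-t,1)$ on the second. These vectors are conjugate over the disjoint union of the two discs, which is a $v$-cover.

A conjugating element $z$ satisfies $z^2=1$, so it is locally constant. It must equal $1$ on the first punctured disc and $-1$ on the second. So none exists on an étale neighborhood of the origin.

**Example 4.0.4** (Theorem 1.0.4 fails in characteristic $p$). Let $E$ have characteristic $p$, so that $\mathbb B^+(R)=R[[\xi]]$. In Example 4.0.3, let $\mathbb G_a$ act by translation on polynomials of degree at most $p$, and take $w=u^p-t^{p-1}u$. The sections over $T\to S$ that are pointwise conjugate to $s_w$ are the $s_{w+y}$ with $y\in\mathcal O(T)$. The transporter is the product of
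$$Y=\{h:h^p-t^{p-1}h=y\}$$
with countably many affine lines. The projection to $Y$ is formally smooth, hence open. The map $|Y|\to|T|$ is a quotient map whose fibers are the orbits of the action $h\mapsto h+at$ of $\mathbb F_p$, so it is also open. Thus condition (3) holds.

Now let $T$ be the perfectoid bidisc with coordinates $t,y$. A section of $Y$ on an étale neighborhood of the origin would give one on a smaller bidisc. Specialize to a small $t=t_0\neq0$ and put $y=t_0^pz$. This would solve $a^p-a=z$ in $C\langle z^{1/p^\infty}\rangle$, and hence in $k[z^{1/p^\infty}]$, where $k$ is the residue field of $C$. Comparing the highest and lowest positive exponents shows that there is no such solution. So $s_w$ is not homogeneous.
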